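\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bgeq}{\mathrel{\underline{\blacktriangleright}}}
\DeclareMathOperator{\GL}{GL}

\title{Honest partial degenerations by deleting one entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restriction, Partial degeneration, Concise tensors}
\subjclass[2020]{(primary) 15A69; (secondary) 14N07}

\begin{document}

\begin{abstract}
A degeneration of tensors is \emph{partial} if the linear map on the first factor is constant, and it is \emph{honest} if it cannot be replaced by a restriction. Christandl, Gesmundo, Lysikov and Steffan obtained honest partial degenerations in a range of formats $u_1\times u_2\times u_3$ from the classification of prehomogeneous tensor spaces and a computation of orbit dimensions. We give a short proof of their theorem which needs neither ingredient. Our two tensors are explicit, concise, and differ in a single entry. The degeneration is a diagonal scaling, and a $2\times 2$ determinant rules out restriction. The proof applies over every field and in the larger range $\max\{u_1,u_2\}<u_3<u_1u_2$.
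\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Partial degeneration was introduced by Christandl, Gesmundo, Lysikov and Steffan~\cite{CGLS}, who showed that it lies strictly between restriction and degeneration. Their general theorem separating it from restriction rests on the theory of prehomogeneous vector spaces. The purpose of this work is to prove that theorem by elementary linear algebra.

We first recall the definitions and the known proof. We then describe the new argument and the origin of its ingredients, and close the introduction with a question.

\subsection{Background}\label{subsec:background}

Let $U_1,U_2,U_3$ be complex vector spaces of dimensions $u_1,u_2,u_3$, and let $T,S\in U_1\otimes U_2\otimes U_3$. The tensor $S$ is a \emph{restriction} of $T$, written $T\geq S$, if $S=(A_1\otimes A_2\otimes A_3)T$ for some linear maps $A_i\colon U_i\to U_i$. It is a \emph{degeneration} of $T$, written $T\trianglerighteq S$, if
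\[
(A_1(\eps)\otimes A_2(\eps)\otimes A_3(\eps))T=\eps^dS+\eps^{d+1}S_1+\dots+\eps^{d+e}S_e
\]
for some matrices $A_i(\eps)$ over $\bbC[\eps]$ and some tensors $S_1,\dots,S_e$. If $A_1$ can be taken independent of $\eps$, then $S$ is a \emph{partial degeneration} of $T$, written $T\bgeq S$, or $T\bgeq_d^e S$ when the degrees matter. It is an \emph{honest} one if moreover $T\not\geq S$.

An early honest partial degeneration appears in Strassen's work on matrix multiplication~\cite{Str}. Degenerations which fix one factor are also central to the recent bound $\omega\leq 9/4$ on the exponent of matrix multiplication~\cite{OAI}; see the expositions~\cite{ABZ,DLSW,Li}.

The theorem we are concerned with, \cite[Theorem~3.12]{CGLS}, states that $U_1\otimes U_2\otimes U_3$ contains tensors $T,S$ with $T\bgeq S$ and $T\not\geq S$ whenever
\begin{equation}\label{eq:oldrange}
\lambda(u_1)\,u_2<u_3<u_1u_2,\qquad\text{where } u_1\geq 2\text{ and }\lambda(u_1)=\frac{u_1+\sqrt{u_1^2-4}}{2}.
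\end{equation}
Its proof starts from the work of Sato and Kimura~\cite{SK}, by which $\GL(U_2)\times\GL(U_3)$ has a dense orbit in this range. Any $T$ in that orbit partially degenerates to every tensor in the space. The authors then choose a concise tensor $S$, identify its stabilizer as a product of two parabolic groups, and estimate the dimension of its orbit to conclude that $T\not\geq S$. Their $T$ is given by a closed formula only for matrix pencils, that is, for $u_1=2$.

\subsection{Deleting one entry}\label{subsec:introresult}

In Theorem~\ref{thm:main}, we construct concise tensors with $T\bgeq_1^1S$ and $T\not\geq S$ whenever
\begin{equation}\label{eq:newrange}
\max\{u_1,u_2\}<u_3<u_1u_2.
\end{equation}
This range contains~\eqref{eq:oldrange}. As a bilinear map, $S$ computes $u_3$ of the products $x_iy_j$, among them $x_1y_1$ and $x_1y_2$ but not $x_2y_2$. The map $T$ is the same, except that it computes $x_1y_1+x_2y_2$ in place of $x_1y_1$. A rescaling removes the extra term. A restriction cannot do so, because the linear map $U_1^*\otimes U_2^*\to U_3$ given by $S$ has a kernel spanned by matrices of rank one, and the map given by $T$ does not. No dense orbit, stabilizer or dimension count enters the proof.

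The proof in~\cite{CGLS} shows slightly more than its statement, namely that every tensor with dense orbit can serve as $T$. We recover this in a few lines in Proposition~\ref{prop:dense}.

Each ingredient has a precedent. Our tensors $S$ generalize the one chosen in~\cite{CGLS}, and the standard fact that conciseness makes restriction maps invertible is used there as well. The rescaling is an instance of the familiar degeneration of a block triangular tensor to its diagonal blocks; see \cite[Section~2.4]{ABZ} or \cite[Lemma~3.1]{Li}. Passing to the kernel of a flattening is the idea behind the castling transform of~\cite{SK}. For the multiplication map of an algebra, having a kernel spanned by elements of rank one means that the algebra is \emph{zero product determined}~\cite{BGS,BH}, and our determinant is the one which shows that $\bbC[t]/(t^2)$ fails to be so. Our contribution is the choice of $T$, which lets this invariant settle all formats at once.

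\subsection{Conclusion and outlook}

Honest partial degenerations between concise tensors do not depend on prehomogeneity, and they already occur with $d=e=1$. The upper bound in~\eqref{eq:newrange} cannot be improved, see Remark~\ref{rem:sharp}. It would be interesting to determine all formats in which such degenerations exist, in particular when the constant map acts on the largest factor.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and proves the one lemma we need. A tensor in $U_1\otimes U_2\otimes U_3$ is \emph{concise} if its three flattenings $U_i^*\to U_j\otimes U_k$, for $\{i,j,k\}=\{1,2,3\}$, are injective.

Fix bases $e_1,e_2,\dots$ of $U_1$ and of $U_2$. They identify $U_1^*\otimes U_2^*$ with the space of $u_1\times u_2$ matrices $Z=(z_{ij})$, whose matrix units we denote by $E_{ij}$. A tensor $T=\sum_{i,j}e_i\otimes e_j\otimes t_{ij}$ with $t_{ij}\in U_3$ is then a linear map on matrices, and we write
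\[
T(Z)=\sum_{i,j}z_{ij}t_{ij},\qquad K(T)=\{Z: T(Z)=0\}.
\]

\begin{lemma}\label{lem:kernel}
Let $T,S\in U_1\otimes U_2\otimes U_3$. If $S$ is concise and $T\geq S$, then $K(T)=A_1^{\top}K(S)A_2$ for some invertible matrices $A_1,A_2$.
\end{lemma}
\begin{proof}
Let $S=(A_1\otimes A_2\otimes A_3)T$. A linear form vanishing on the image of $A_i$ lies in the kernel of the $i$-th flattening of $S$, so it is zero. Thus every $A_i$ is invertible, and the claim follows from $S(Z)=A_3\,T(A_1^{\top}ZA_2)$.
\end{proof}

\section{Honest partial degenerations}\label{sec:main}

We prove the main theorem in Section~\ref{subsec:construction}. The two later subsections are complements on which that proof does not rely: Section~\ref{subsec:dense} treats tensors with dense orbit, and Section~\ref{subsec:unit} recalls why partial degeneration also differs from degeneration.

\subsection{The construction}\label{subsec:construction}

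We use one basis vector of $U_3$ for each cell in a suitable subset of the $u_1\times u_2$ grid.

\begin{theorem}\label{thm:main}
Suppose that $\max\{u_1,u_2\}<u_3<u_1u_2$. Then there are concise tensors $T,S\in U_1\otimes U_2\otimes U_3$ with $T\bgeq_1^1S$ and $T\not\geq S$. In particular, such tensors exist under the hypothesis~\eqref{eq:oldrange}.
\end{theorem}
\begin{proof}
Let $m=\max\{u_1,u_2\}$. The hypothesis forces $u_1,u_2\geq 2$. The $m+1$ cells
\[
(1,1),\quad(1,2),\quad(2,1),\quad\text{and}\quad(\min\{k,u_1\},\min\{k,u_2\})\ \text{ for } 3\leq k\leq m
\]
meet every row and column of the $u_1\times u_2$ grid and avoid $(2,2)$. Since $m+1\leq u_3\leq u_1u_2-1$, they extend to a set $I$ of $u_3$ cells with $(2,2)\notin I$. Choose a basis $(f_{ij})_{(i,j)\in I}$ of $U_3$ and put
\begin{equation}\label{eq:pair}
S=\sum_{(i,j)\in I}e_i\otimes e_j\otimes f_{ij},\qquad T=S+e_2\otimes e_2\otimes f_{11}.
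\end{equation}
In either tensor, every basis vector of every factor occurs, and two distinct terms agree in at most one factor. Hence each flattening sends the dual basis to nonzero matrices with disjoint supports, and both tensors are concise.

\emph{Partial degeneration.} Let $A_2(\eps)$ multiply $e_j$ by $\eps$ for $j\neq 1$, let $A_3(\eps)$ multiply $f_{ij}$ by $\eps$ for $j=1$, and let both maps fix the other basis vectors. Each term of $S$ acquires exactly one factor $\eps$, and the extra term acquires two:
\[
(\id\otimes A_2(\eps)\otimes A_3(\eps))T=\eps S+\eps^2\,e_2\otimes e_2\otimes f_{11}.
\]

\emph{No restriction.} The space $K(S)$ is spanned by the $E_{ij}$ with $(i,j)\notin I$. If $T\geq S$, then by Lemma~\ref{lem:kernel} the space $K(T)$ is also spanned by matrices of rank one. For $Z\in K(T)$, the coefficients of $f_{12}$ and $f_{11}$ in $T(Z)$ give $z_{12}=0$ and $z_{11}+z_{22}=0$, so that
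\[
\det\begin{pmatrix}z_{11}&z_{12}\\ z_{21}&z_{22}\end{pmatrix}=-z_{11}^2.
\]
Thus all matrices of rank one in $K(T)$ have $z_{11}=0$, and their span misses the element $E_{11}-E_{22}$ of $K(T)$. Therefore $T\not\geq S$.

Finally, assume~\eqref{eq:oldrange}. As $\lambda(u_1)\geq u_1-1$, we have $(u_1-1)u_2<u_3<u_1u_2$. This forces $u_2\geq 2$, and hence $u_3>(u_1-1)u_2\geq\max\{u_1,u_2\}$.
\end{proof}

The proof uses no property of the field $\bbC$. As an illustration, take the format $2\times2\times3$ and order the basis of $U_3$ as $f_{21},f_{11},f_{12}$. Written as matrices of linear forms on $U_1^*$, the two tensors are
\[
T=\begin{pmatrix}x_2&x_1&0\\0&x_2&x_1\end{pmatrix},\qquad
S=\begin{pmatrix}x_2&x_1&0\\0&0&x_1\end{pmatrix}.
\]
Up to the choice of bases, this is the smallest of the pencil examples in \cite[Section~3.4]{CGLS}.

\begin{remark}\label{rem:sharp}
Padding this example with zeros gives an honest partial degeneration in every larger format, so it is conciseness that ties the theorem to the format. For concise tensors, the condition $u_3<u_1u_2$ is necessary. If $u_3>u_1u_2$, there are none. If $u_3=u_1u_2$, they are the isomorphisms $U_1^*\otimes U_2^*\to U_3$, and any two differ by an element of $\GL(U_3)$.
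\end{remark}

\begin{remark}\label{rem:sameS}
Any set $I$ of $u_3$ cells works, provided that it meets every row and column, contains $(1,1)$ and $(1,2)$, and avoids $(2,2)$. The tensor $S$ of \cite[Theorem~3.12]{CGLS} corresponds to removing $p=u_1u_2-u_3$ cells from one row of the grid, where $0<p<u_2$. After renumbering rows and columns, this set has the required properties. Hence Theorem~\ref{thm:main} and Proposition~\ref{prop:dense} below apply to that very tensor.
\end{remark}

\subsection{Tensors with dense orbit}\label{subsec:dense}

We now show that $T$ may be replaced by any tensor with dense orbit, whenever one exists. To pass from an orbit closure to a curve, we use the classical curve lemma \cite[III.2.3]{Kraft}: if a complex linear algebraic group $G$ acts linearly on $V$ and $w\in\overline{G\cdot v}$, then $g(\eps)v=w+\calO(\eps)$ for some $g(\eps)\in G(\bbC((\eps)))$.

\begin{proposition}\label{prop:dense}
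Assume~\eqref{eq:newrange} and let $S$ be as in~\eqref{eq:pair}. If the orbit of $T'$ under $\GL(U_2)\times\GL(U_3)$ is dense in $U_1\otimes U_2\otimes U_3$, then $T'\bgeq S$ and $T'\not\geq S$.
\end{proposition}
\begin{proof}
After clearing denominators, the curve lemma gives matrices of power series with $(\id\otimes A_2(\eps)\otimes A_3(\eps))T'=\eps^dS+\calO(\eps^{d+1})$. Dropping their terms of degree greater than $d$ shows $T'\bgeq S$.

Suppose $T'\geq S$. Since $E_{22}\in K(S)$, Lemma~\ref{lem:kernel} gives a nonzero $x\otimes y\in K(T')$. Fix this $x$ and consider all tensors $R$ for which the map $U_2^*\to U_3$, $y'\mapsto R(x\otimes y')$, is not injective. They form a closed set which contains $T'$ and is stable under $\GL(U_2)\times\GL(U_3)$. It is a proper subset because $u_2\leq u_3$. This contradicts density.
\end{proof}

\subsection{The unit tensor}\label{subsec:unit}

So that the separation of all three notions can be read in one place, we include the remaining half. The statement and the argument are due to \cite[Section~3.5]{CGLS}. In $\bbC^2\otimes\bbC^2\otimes\bbC^2$, let
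\[
\langle 2\rangle=e_1^{\otimes3}+e_2^{\otimes3},\qquad
W=e_1\otimes e_1\otimes e_2+e_1\otimes e_2\otimes e_1+e_2\otimes e_1\otimes e_1.
\]

\begin{proposition}\label{prop:W}
The tensor $W$ is a degeneration of $\langle 2\rangle$, but not a partial degeneration.
\end{proposition}
\begin{proof}
The identity $(e_1+\eps e_2)^{\otimes3}-e_1^{\otimes3}=\eps W+\calO(\eps^2)$ gives the first claim. A partial degeneration would have the form
\[
a_1\otimes b_1(\eps)\otimes c_1(\eps)+a_2\otimes b_2(\eps)\otimes c_2(\eps)=\eps^dW+\calO(\eps^{d+1}).
\]
Since $W$ is concise, $a_1,a_2$ is a basis of $\bbC^2$. Contracting the first factor of $W$ with the dual basis vector $a_i^*$ gives $\lim_{\eps\to0}\eps^{-d}b_i(\eps)\otimes c_i(\eps)$, a singular matrix. But the contraction of $W$ with $(x_1,x_2)$ has determinant $-x_1^2$, which cannot vanish at two linearly independent vectors.
\end{proof}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:W}, neither implication in
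\[
T\geq S\quad\Longrightarrow\quad T\bgeq S\quad\Longrightarrow\quad T\trianglerighteq S
\]
can be reversed.

\end{document}
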